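# Probabilistic Gelfand duality from the connectedness of a half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furber and Jacobs proved that the Kleisli category of the Radon monad is dual to the category of commutative C\*-algebras with positive unital maps. We give a short proof from the C\*-axioms that does not assume Gelfand duality. One lemma on square roots, proved by the connectedness of $[0,\infty)$, both produces the points of the dual space and computes the norm. An explicit weighted average then gives surjectivity.

## 1. The theorem, earlier proofs, and what is new

All algebras are commutative and unital, and the zero algebra is allowed. A scalar $t$ also denotes $t\cdot1$. A *C\*-algebra* is a complex Banach algebra with an involution satisfying $\|z^*z\|=\|z\|^2$. An element is *positive* if it has the form $z^*z$. A *PU map* is a linear map that preserves positive elements and the unit. These algebras and maps form the category $\mathbf{CCstar}_{\rm PU}$.

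For a compact Hausdorff space $X$, let $C(X)$ be the C\*-algebra of continuous complex functions on $X$. Let $\mathcal RX$ be the set of PU maps $C(X)\to\mathbb C$, with the coarsest topology making every evaluation $\mathrm{ev}_v\colon\varphi\mapsto\varphi(v)$ continuous. The *Radon monad* on compact Hausdorff spaces is given by
$$\mathcal R(h)(\varphi)(v)=\varphi(v\circ h),\qquad \eta(x)(v)=v(x),\qquad \mu(\Phi)(v)=\Phi(\mathrm{ev}_v).$$
An arrow $X\to Y$ of its Kleisli category $\mathcal K\ell(\mathcal R)$ is a continuous map $X\to\mathcal RY$. The identities are the maps $\eta$, and composition is $g\odot f=\mu\circ\mathcal R(g)\circ f$.

**Theorem A** (Furber–Jacobs [4, Theorem 5.1]). *The assignments $X\mapsto C(X)$ and $f\mapsto f^\sharp$, where*
$$f^\sharp(v)(x)=f(x)(v),$$
*define an equivalence of categories $\mathcal K\ell(\mathcal R)\simeq(\mathbf{CCstar}_{\rm PU})^{\rm op}$.*

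### Earlier proofs

In [4], fullness and faithfulness follow by exchanging two arguments. Essential surjectivity is quoted from the Gelfand–Naimark theorem $A\cong C(X)$ [5].

That citation contains all the difficulty. A PU isomorphism of commutative C\*-algebras is automatically a \*-isomorphism (Kadison [6]), so Theorem A itself contains the Gelfand–Naimark theorem. Proofs of Theorem A should therefore be compared with this step included. Parzygnat's treatment by Markov kernels [9] also quotes it.

There are two established routes through this step.

* **The spectral route** (see Murphy [8]) proves that spectra are nonempty. It then applies the Gelfand–Mazur theorem to quotient Banach algebras, proves the spectral radius formula, and finishes with Stone–Weierstrass. Rickart [10] replaced its complex analysis by an argument with roots of unity. Westerbaan [14] avoids general Banach algebra theory, but first develops the spectral radius and the theory of positive elements.
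* **The order route** gives the most elementary proofs I know. It first shows that the squares of self-adjoint elements form a cone (Kelley–Vaught [7]). Characters are then obtained as extreme states, using Hahn–Banach and Krein–Milman, as in Albiac–Kalton [1]. Alternatively, Coquand–Spitters [3] use a representation theorem for Archimedean ordered rings. Both versions finish with Stone–Weierstrass.

### What is new

The contribution is a proof that needs neither the spectral radius nor the cone. Lemma 2 below, whose proof is a few lines long, is applied twice and replaces the central part of either route.

| Task | Spectral route | Order route | This paper |
|---|---|---|---|
| Find characters | Nonempty spectrum, Gelfand–Mazur, quotient norms | Cone of squares, then extreme states or ordered rings | Lemma 2 for a maximal ideal |
| Compute the norm | Spectral radius formula | Comparison with the order norm | Lemma 2 for the zero ideal |
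| Prove surjectivity | Stone–Weierstrass | Stone–Weierstrass | One weighted average |

Beyond elementary algebra and topology, the proof uses only the binomial series, the existence of maximal ideals, and Tychonoff's theorem. It cites no theorem about C\*-algebras or Banach algebras, and nothing from [4].

To my knowledge this proof is new, but its ingredients have precedents.

* It is classical that invertible elements connected to $1$ in a commutative Banach algebra have logarithms, and hence roots [11, Chapter 10].
* Witt [13] proved Gelfand–Mazur from the topology of the multiplicative group.
* Lemma 1, the invertibility of $1+c^2$, and inequality (2) with its use to bound the norm are standard. Versions of all of them appear in [3].
* The weights in Step 4 are modelled on Shepard interpolation [12].
* The exchange of arguments in Section 4 is that of [4]. I claim no improvement on that formal step.

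## 2. The half-line lemma

Let $H$ be a real Banach algebra, commutative and unital as always. A *square* means an element $c^2$ with $c\in H$.

**Lemma 1.** *If $a\in H$ and $t>\|a\|$, then $t+a$ is the square of an invertible element.*

*Proof.* Dividing by $t$, we may assume $t=1$. The two series $u_\pm=\sum_{n\ge0}\binom{\pm1/2}{n}a^n$ converge absolutely, because their coefficients have modulus at most $1$. They therefore multiply as formal power series do, which gives $u_+^2=1+a$ and $u_+u_-=1$. ∎

**Lemma 2.** *Let $I$ be any ideal of $H$, and let $a\in H$. If $a+t$ is invertible modulo $I$ for every $t\ge0$, then $a$ is a square modulo $I$.*

*Proof.* Let $T$ be the set of $t\ge0$ for which $a+t$ is a square modulo $I$. By Lemma 1, $T$ is nonempty.

Fix $t\ge0$ and choose $b$ with $(a+t)b\equiv1$. For real $s$,
$$a+t+s\equiv(a+t)(1+sb)\pmod I.$$
When $|s|\,\|b\|<1$, the factor $1+sb$ is the square of an invertible element, by Lemma 1. For such $s$, the element $a+t+s$ is a square modulo $I$ if and only if $a+t$ is.

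Thus $T$ is both open and closed in the connected space $[0,\infty)$. Hence $0\in T$. ∎

The ideal need not be closed, and no norm on $H/I$ is involved.

## 3. The representation theorem

A *character* of $H$ is a unital algebra homomorphism $H\to\mathbb R$. Let $X$ be the set of characters, with the topology of pointwise convergence. Put $\hat a(x)=x(a)$. Then $a\mapsto\hat a$ is a unital homomorphism $H\to C(X,\mathbb R)$.

The following is a form of Arens's real Gelfand–Naimark theorem [2].

**Theorem B.** *Suppose that for all $a,b\in H$ and all real $r>0$,*
$$a^2+b^2=r^2\quad\Longrightarrow\quad\|a\|\le r.\tag{1}$$
*Then $X$ is compact Hausdorff, and $a\mapsto\hat a$ is an isometric isomorphism of $H$ onto $C(X,\mathbb R)$.*

*Proof.* If $H=0$, then $X=\emptyset$ and the claim is trivial. Assume $H\ne0$.

**Step 1: $X$ is compact Hausdorff, and $|\hat a|\le\|a\|$.**

For $t>\|a\|$, both $t+a$ and $t-a$ are squares. So $t\pm x(a)\ge0$ for every character $x$, and hence $|x(a)|\le\|a\|$. Thus $X$ is a subspace of $\prod_{a\in H}[-\|a\|,\|a\|]$. The equations defining a character are closed conditions, so Tychonoff's theorem applies.

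**Step 2: if $\hat a$ has no zero, then $a$ is invertible.**

First, $1+c^2$ is invertible for every $c\in H$. Take $r>\|c\|$ and write $r^2-c^2=d^2$ by Lemma 1. Then $\|d\|\le r$ by (1). So $1+c^2=(1+r^2)-d^2$ is invertible, again by Lemma 1.

Now let $M$ be a maximal ideal. It contains no element $1+c^2$, so $-1$ is not a square in the field $H/M$.

Suppose that some $b\in H$ is congruent to no real number modulo $M$. Then $b+t$ and $-b+t$ are nonzero in this field for every $t\ge0$. By Lemma 2, both $b$ and $-b$ are nonzero squares in $H/M$. Their ratio $-1$ is then a square, a contradiction.

Hence $H/M=\mathbb R$, and $M$ is the kernel of a character. A noninvertible element $a$ lies in some maximal ideal, so $\hat a$ has a zero.

**Step 3: $\|a\|=\|\hat a\|_\infty$.**

Let $r>\|\hat a\|_\infty$. By Step 2, the element $r^2-a^2+t$ is invertible for every $t\ge0$. Lemma 2 with $I=0$ gives $r^2-a^2=b^2$ for some $b\in H$. So $\|a\|\le r$ by (1). This proves $\|a\|\le\|\hat a\|_\infty$, and Step 1 gives the reverse inequality.

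**Step 4: the map is onto.**

By Step 3 and completeness, we may identify $H$ with a closed subalgebra of $C(X,\mathbb R)$. It contains the constants and separates points. By Step 2, it contains the reciprocal of each of its zero-free members.

Fix $f\in C(X,\mathbb R)$ and $\varepsilon>0$. For $x\in X$, consider the compact set
$$K_x=\{y\in X:|f(y)-f(x)|\ge\varepsilon\}.$$
Each $y\in K_x$ differs from $x$, so some $a\in H$ has $a(x)=0$ and $a(y)=2$. Finitely many of the resulting open sets $\{a^2>2\}$ cover $K_x$. Adding the corresponding squares to $1$ gives $d_x\in H$ with
$$d_x\ge1,\qquad d_x(x)=1,\qquad d_x>3\ \text{ on }K_x.$$

Choose a finite set $F\subseteq X$ such that the open sets $\{d_x<2\}$, for $x\in F$, cover $X$. For $n\ge1$ put
$$g_n=\frac{\sum_{x\in F}f(x)\,d_x^{-n}}{\sum_{x\in F}d_x^{-n}}.$$
The denominator exceeds $2^{-n}$ everywhere, so $g_n\in H$.

At any point $y$, the value $g_n(y)$ is a weighted average of the numbers $f(x)$, $x\in F$. If $y\notin K_x$, then $|f(x)-f(y)|<\varepsilon$. If $y\in K_x$, then the weight of $f(x)$ is less than $(2/3)^n$. Therefore
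$$\|g_n-f\|_\infty\le\varepsilon+2\|f\|_\infty\,|F|\,(2/3)^n,$$
which is less than $2\varepsilon$ for large $n$. Since $\varepsilon$ was arbitrary and $H$ is closed, $f\in H$. ∎

## 4. Proof of Theorem A

**The functor is essentially surjective.** Let $A$ be a commutative C\*-algebra. From $\|z\|^2=\|z^*z\|\le\|z^*\|\,\|z\|$ and the same inequality for $z^*$, we get $\|z^*\|=\|z\|$. So $H=\{a\in A:a^*=a\}$ is a closed real subalgebra of $A$. Every $z\in A$ is uniquely $a+ib$ with $a,b\in H$, namely $a=(z+z^*)/2$ and $b=(z-z^*)/2i$.

For any $a,b\in H$, taking $z=a+ib$ gives
$$\|a\|^2=\bigl\|\tfrac12(z+z^*)\bigr\|^2\le\|z\|^2=\|z^*z\|=\|a^2+b^2\|.\tag{2}$$
Also $\|1\|\le1$, because $\|1\|^2=\|1\|$. Hence $H$ satisfies (1).

By Theorem B, the map $a+ib\mapsto\hat a+i\hat b$ is a unital \*-isomorphism of $A$ onto $C(X)$, where $X$ is compact Hausdorff. This map and its inverse preserve elements of the form $z^*z$. So it is an isomorphism in $\mathbf{CCstar}_{\rm PU}$.

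**It is bijective on hom-sets.** In $C(X)$, the positive elements are exactly the pointwise nonnegative functions, since these have continuous square roots. Consider the functions $k\colon X\times C(Y)\to\mathbb C$ such that

* $k(-,v)$ is continuous for each $v\in C(Y)$, and
* $k(x,-)$ is a PU map for each $x\in X$.

Read as $x\mapsto k(x,-)$, such a function is exactly a continuous map $X\to\mathcal RY$, by the definition of the topology on $\mathcal RY$. Read as $v\mapsto k(-,v)$, it is exactly a PU map $C(Y)\to C(X)$, because linearity, positivity and the unit are checked pointwise. The resulting bijection is $f\mapsto f^\sharp$.

**It preserves identities and composition.** We have $\eta^\sharp(v)(x)=v(x)$, so $\eta^\sharp=\mathrm{id}$. For continuous $g\colon Y\to\mathcal RZ$, write $g^\dagger=\mu\circ\mathcal R(g)$. Then $g^\dagger(\varphi)(v)=\varphi(\mathrm{ev}_v\circ g)=\varphi(g^\sharp v)$, that is,
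$$g^\dagger(\varphi)=\varphi\circ g^\sharp.\tag{3}$$
So for continuous $f\colon X\to\mathcal RY$,
$$(g\odot f)^\sharp(v)(x)=g^\dagger(f(x))(v)=f(x)(g^\sharp v)=f^\sharp(g^\sharp v)(x).$$
Hence $(g\odot f)^\sharp=f^\sharp\circ g^\sharp$.

We have a full, faithful and essentially surjective functor $\mathcal K\ell(\mathcal R)\to(\mathbf{CCstar}_{\rm PU})^{\rm op}$, which is therefore an equivalence. ∎

**Remark 1 (the monad itself).** The statement of Theorem A presupposes that $\mathcal R$ is a monad on compact Hausdorff spaces. This needs no further input.

Let $\varphi\in\mathcal RX$. For real $v$, positivity of $\|v\|\pm v$ gives $|\varphi(v)|\le\|v\|$. So $|\varphi(v)|\le2\|v\|$ for all $v$. Thus $\mathcal RX$ is a closed subspace of a product of closed discs, and is compact Hausdorff.

The maps $\eta$, $\mathcal R(h)$ and $\mu$ are continuous, because their composites with $\mathrm{ev}_v$ are $v$, $\mathrm{ev}_{v\circ h}$ and $\mathrm{ev}_{\mathrm{ev}_v}$. The computations above did not use the monad laws. Together with (3), they give
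$$\eta^\dagger=\mathrm{id},\qquad g^\dagger\circ\eta=g,\qquad (g^\dagger\circ f)^\dagger=g^\dagger\circ f^\dagger.$$
These are the monad laws in Kleisli form, with $\mathcal R(h)=(\eta\circ h)^\dagger$ and $\mu=\mathrm{id}^\dagger$.

**Remark 2 (deterministic maps).** For continuous $h\colon X\to Y$ we have $(\eta\circ h)^\sharp(v)=v\circ h$. So the equivalence extends the usual Gelfand functor, as in diagram (1) of [4].

## References

These are cited for credit and comparison only. No proof above depends on them.

1. F. Albiac and N. J. Kalton, *A characterization of real C(K)-spaces*, Amer. Math. Monthly 114 (2007).
2. R. Arens, *Representation of \*-algebras*, Duke Math. J. 14 (1947).
3. T. Coquand and B. Spitters, *Constructive Gelfand duality for C\*-algebras*, Math. Proc. Cambridge Philos. Soc. 147 (2009); arXiv:0808.1518.
4. R. Furber and B. Jacobs, *From Kleisli categories to commutative C\*-algebras: probabilistic Gelfand duality*, Log. Methods Comput. Sci. 11 (2015); arXiv:1303.1115.
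5. I. Gelfand and M. Neumark, *On the imbedding of normed rings into the ring of operators in Hilbert space*, Mat. Sbornik 12 (1943).
6. R. V. Kadison, *A generalized Schwarz inequality and algebraic invariants for operator algebras*, Ann. of Math. 56 (1952).
7. J. L. Kelley and R. L. Vaught, *The positive cone in Banach algebras*, Trans. Amer. Math. Soc. 74 (1953).
8. G. J. Murphy, *C\*-Algebras and Operator Theory*, Academic Press, 1990.
9. A. J. Parzygnat, *Discrete probabilistic and algebraic dynamics: a stochastic commutative Gelfand–Naimark theorem*, arXiv:1708.00091.
10. C. E. Rickart, *An elementary proof of a fundamental theorem in the theory of Banach algebras*, Michigan Math. J. 5 (1958).
11. W. Rudin, *Functional Analysis*, McGraw-Hill, 1973.
12. D. Shepard, *A two-dimensional interpolation function for irregularly-spaced data*, Proc. 23rd ACM National Conference, 1968.
13. E. Witt, *Über einen Satz von Ostrowski*, Arch. Math. 3 (1952).
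14. A. A. Westerbaan, *The Category of Von Neumann Algebras*, PhD thesis, Radboud University, 2019; arXiv:1804.02203.
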